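\documentclass[10pt]{amsart}

\usepackage{amssymb}

\newcommand{\bD}{{\mathbb D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\uF}{\underline{F}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Fct}{Fct}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}[lm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On Vologodsky's characterization of derived DG functors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Vologodsky showed that, under mild hypotheses, a left $t$-exact DG quasi-functor $\cF$ between bounded, or bounded below, derived DG categories is the right derived functor of $H^0\cF$ if the functors $H^i\cF$, $i>0$, are effaceable. We give a short direct proof. The termwise extension of $H^0\cF$ maps to $\cF$ by adjunction, and an induction shows that the cone of this map is annihilated by suitable quasi-isomorphisms. No sheaves or injective resolutions are involved. The argument works over any commutative ring and needs no flatness assumption.
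\end{abstract}

\maketitle

\section{Main results}

A cohomological $\delta$-functor $(T^i)_{i\geq 0}$ whose components of positive degree are effaceable is determined by $T^0$. This is Grothendieck's criterion for recognizing derived functors (\cite{g}, Prop.~2.2.1). Vologodsky (\cite{v}, Th.~1 and~2) found its counterpart for total derived functors, regarded as DG quasi-functors. His proof embeds a category of quasi-functors into the derived category of sheaves on a site, and then checks that the given quasi-functor and the derived functor have the same image. The aim of this note is to prove both of his theorems by comparing the two functors directly. Several hypotheses turn out to be unnecessary, and we state the theorems without them.

Fix a commutative ring $k$. The categories $\cA$ and $\cB$ below are small and $k$-linear, and $\Fct(\cA,\cB)$ is the category of $k$-linear functors. For an exact category $\cA$, let $C^b_{dg}(\cA)$ be the DG category of bounded complexes and $D^b_{dg}(\cA)$ its DG quotient by the acyclic complexes. We write $\cT(-,-)$ for Drinfeld's category of quasi-functors (\cite{dri}, \S 16). If $\cB$ is abelian, a quasi-functor $\cF: D^b_{dg}(\cA)\to D^b_{dg}(\cB)$ gives functors
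$$H^i\cF:\cA\to\cB,\qquad X\mapsto H^i(\cF X).$$
A functor $T:\cA\to\cB$ is \emph{effaceable} if each object of $\cA$ is the source of an admissible monomorphism $e$ with $T(e)=0$. The definition of the right derived quasi-functor $RF$ of $F\in\Fct(\cA,\cB)$ is recalled at the start of \S\ref{proofs}.

\begin{Th}\label{bounded}
Let $\cA$ be an exact category, $\cB$ an abelian category, and $\cT=\cT(D^b_{dg}(\cA),D^b_{dg}(\cB))$. Consider the following condition on $\cF\in\cT$.

\smallskip
$(P)$ $H^i\cF=0$ for $i<0$, and $H^i\cF$ is effaceable for $i>0$.
\smallskip

\begin{enumerate}
\item If $\cF$ satisfies $(P)$, then $F=H^0\cF$ is left exact, $RF$ exists in $\cT$, and exactly one isomorphism $RF\simeq\cF$ induces the identity of $F$ on $H^0$. In the other direction, if $F$ is any left exact functor for which $RF$ exists, then $RF$ satisfies $(P)$ and $H^0RF=F$.
\item If $\cF$ and $\cG$ satisfy $(P)$, then $\Hom_{\cT}(\cF,\cG[i])=0$ for $i<0$, and
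$$H^0:\Hom_{\cT}(\cF,\cG)\iso\Hom_{\Fct(\cA,\cB)}(H^0\cF,H^0\cG).$$
\end{enumerate}
\end{Th}

\begin{rem}
In \cite{v} the category $\cA$ is also required to be idempotent complete and to have $k$-flat $\Hom$ modules. Remark 1.2 of that paper suggests that flatness should be superfluous, and Theorem \ref{bounded} confirms this.
\end{rem}

For an abelian category $\cA$, define $C^+_{dg}(\cA)$ and $D^+_{dg}(\cA)$ in the same way, using complexes bounded below.

\begin{Th}\label{unbounded}
Let $\cA$ and $\cB$ be abelian categories in which countable direct sums exist and are exact. Then both parts of Theorem \ref{bounded} hold for $\cT=\cT(D^+_{dg}(\cA),D^+_{dg}(\cB))$, with $(P)$ replaced by the following condition.

\smallskip
$(P')$ $\cF$ maps $D^{\geq 0}(\cA)$ into $D^{\geq 0}(\cB)$, and $H^i\cF$ is effaceable for $i>0$.
\end{Th}

\begin{rem}
In \cite{v} this is proved when $k$ is a field and both categories have exact countable filtered colimits. The latter condition implies ours.
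\end{rem}

Both theorems are proved as follows. Let $\uF$ be the functor that applies $F=H^0\cF$ to a complex term by term. Adjunction and the Yoneda lemma give a morphism $\eta$ from $\uF$ to $\cF$, viewed as quasi-functors on the category of complexes (Lemma \ref{compare}). The cone $E$ of $\eta$ has effaceable cohomology in \emph{every} degree. An elementary induction (Lemma \ref{efface}) then leads to a quasi-isomorphism $s$ with $E(s)=0$ out of any given complex. This says that the derived functor of $E$ is zero, that is, $RF\simeq\cF$. The passage from bounded to bounded below complexes uses only the filtration of a complex by its cycles.

\begin{rem}
The proof in \cite{v} needs a Grothendieck topology on $\cA^o\otimes\cB$, sheafification, injective resolutions of sheaves, and an equivalence between a category of bimodules and the bounded below derived category of sheaves. For Theorem \ref{unbounded} it needs a second equivalence, defined by homotopy limit and colimit conditions. We use none of these. On the other hand, that method also describes $\Hom_{\cT}(\cF,\cG[i])$ for $i>0$ and gives a formula for Hochschild cohomology in terms of sheaves (\cite{v}, Th.~3), which we do not reprove.
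\end{rem}

\begin{rem}
We know of no proof other than that of \cite{v} in comparable generality. When $\cA$ has enough injectives, an $\infty$-categorical analogue of Theorem \ref{unbounded} follows from the dual of a theorem of Lurie (\cite{l}, Th.~1.3.3.2). Related universal properties of the bounded derived category are due to Keller \cite{k1}, to Bunke, Cisinski, Kasprowski and Winges (\cite{bckw}, Cor.~7.4.12), and to Chen (\cite{ch}, Th.~6.1). They are not used here.
\end{rem}

\begin{rem}
The individual devices in our proof have earlier sources. Formula (\ref{deligne}) is Drinfeld's comparison (\cite{dri}, \S 5) with Deligne's definition of derived functors (\cite{d}, \S 1.2). The second half of the proof of Lemma \ref{compare} is an instance of the $t$-structure on quasi-functors described in (\cite{glsv}, Th.~1.4.11); see also \cite{glv}. Lemma \ref{efface} combines Grothendieck's dimension shifting with the ``ghost lemma'', which goes back to Kelly \cite{ke}. The last step for Theorem \ref{unbounded} is the familiar argument that two phantom maps compose to zero (see \cite{c}). From \cite{v} we keep the use of resolutions in non-negative degrees, effacement by the first term of a resolution, and the common refinement of countably many quasi-isomorphisms. Each of these steps is proved below.
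\end{rem}

{\bf Notation.} We write $\tau$ for canonical truncations and $\sigma_{\geq n}X$ for the subcomplex $X^n\to X^{n+1}\to\cdots$ of $X$. A complex $N$ over an exact category is \emph{acyclic} if it is spliced from short exact sequences $K^p\rightarrowtail N^p\twoheadrightarrow K^{p+1}$. A \emph{quasi-isomorphism} is a map whose cone is isomorphic in the homotopy category to an acyclic complex (\cite{n}, \S 1; \cite{b}, \S 10). A degreewise admissible monomorphism with acyclic cokernel is a quasi-isomorphism, since its cone is an extension of that cokernel by the cone of an identity map.

Quotients and tensor products of DG categories are taken in the derived sense, as in \cite{dri}. Thus $\cA$, $\cB$ and their DG categories of complexes are tacitly replaced by functorial cofibrant resolutions with the same objects (\cite{t}, Prop.~2.3). Under the hypotheses of \cite{v} this gives the categories $\cT$ considered there.

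For DG categories $\cC$ and $\cD$, let $\bD(\cC,\cD)$ be the derived category of bimodules $M(X,Z)$, covariant in $X\in\cC$ and contravariant in $Z\in\cD$. Its full subcategory $\cT(\cC,\cD)$ consists of those $\Phi$ for which each $\Phi(X,-)$ is quasi-isomorphic to the module represented by an object $\Phi X$ of $\cD$. If $\cC$ and $\cD$ are pretriangulated, then $\cT(\cC,\cD)$ is triangulated, $\Phi X$ is a triangulated functor of each of $\Phi$ and $X$, and
$$H^i(\Phi(X,Z))=\Hom_{\Ho\cD}(Z,\Phi X[i]).$$
We use two standard facts about DG modules.

(A) (\cite{k2}; \cite{dri}, \S 14.) Restriction $f_*$ along a DG functor $f$, in either variable, has a left adjoint $f^*$ and a right adjoint $f^!$. Both can be computed with the other variable held fixed. For modules in one variable, the representable ones generate the derived category under shifts, cones and direct sums, and $f^*$ takes the module represented by $W$ to the one represented by $fW$. For $f:\cC_0\to\cC$ one has
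$$(f^!M)(X,Z)=\RHom_{\cC_0}\bigl(\Hom_{\cC}(X,f(-)),\,M(-,Z)\bigr).$$

(B) If the $\Hom$ complexes of a DG category have no cohomology in positive degrees, then cohomological degree defines a $t$-structure on its derived category. The heart is the category of modules over the homotopy category. (Replace the DG category by its truncation $\tau_{\leq 0}$ and truncate modules objectwise.) In particular, $\bD(\cA,\cB)$ has a $t$-structure whose heart consists of the $k$-bilinear functors from $\cA\times\cB^o$ to $k$-modules.

\section{Proofs}\label{proofs}

{\bf Proof of Theorem \ref{bounded}.} Put $\cC=C^b_{dg}(\cA)$ and $\cD=D^b_{dg}(\cB)$. Let $\cC^{\geq n}\subset\cC$ consist of the complexes with no terms in degrees below $n$. Denote by
$$j:\cA\to\cC,\qquad q:\cC\to D^b_{dg}(\cA),\qquad \iota:\cB\to\cD$$
the natural DG functors. For $\Phi\in\cT(\cC,\cD)$ we again write $H^i\Phi$ for the functor $X\mapsto H^i(\Phi X)$ on $\cA$.

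A functor $F\in\Fct(\cA,\cB)$, applied termwise, defines $\uF\in\cT(\cC,\cD)$. As in \cite{v}, we say that $RF$ \emph{exists} if the bimodule $q^*\uF$ is a quasi-functor, and then $RF=q^*\uF$. The map $F\to H^0RF$ implicit in the theorem comes from the unit $\uF\to q_*q^*\uF$.

For any $M\in\bD(\cC,\cD)$ the unit induces an isomorphism
\begin{equation}\label{deligne}
\colim_{s:X\to Y}H^i(M(Y,Z))\iso H^i((q^*M)(X,Z)),
\end{equation}
where $s$ runs over the filtered category of quasi-isomorphisms out of $X$ in $\Ho\cC$. Indeed, both sides are cohomological functors of the module $M(-,Z)$ and commute with direct sums. By (A) it suffices to treat the module $\Hom_{\cC}(W,-)$, for which (\ref{deligne}) is the description of morphisms in the derived category as fractions.

The first lemma will provide the comparison morphism.

\begin{lm}\label{compare}
Let $\Phi,\Psi\in\cT(\cC,\cD)$. Suppose that $H^i\Phi=0$ for $i\neq 0$ and that $\Psi$ maps $\cC^{\geq 0}$ into $D^{\geq 0}(\cB)$. Then
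$$H^0:\Hom(\Phi,\Psi)\iso\Hom_{\Fct(\cA,\cB)}(H^0\Phi,H^0\Psi).$$
\end{lm}

\begin{proof}
By the Yoneda lemma, the unit $u:\Psi\to j^!j_*\Psi$ is a quasi-isomorphism at $(X,Z)$ whenever $X\in\cA$. Taking shifts and cones, we get the same for every bounded complex $X$. Thus
\begin{equation}\label{first}
u:\Psi\iso j^!j_*\Psi,
\end{equation}
and so $\Hom(\Phi,\Psi)=\Hom(j_*\Phi,j_*\Psi)$.

The objects $M=\iota_*j_*\Phi$ and $N=\iota_*j_*\Psi$ of $\bD(\cA,\cB)$ have no negative cohomology. Their truncations $M_0=\tau_{\leq 0}M$ and $N_0=\tau_{\leq 0}N$ are therefore the bilinear functors
$$M_0(X,B)=\Hom_{\cB}(B,H^0\Phi(X)),\qquad N_0(X,B)=\Hom_{\cB}(B,H^0\Psi(X)).$$
The morphism $\iota^*M_0\to j_*\Phi$ adjoint to $M_0\to M$ is invertible. To see this, fix $X\in\cA$. By (A) the source is represented by $H^0\Phi(X)$, the target is represented by $\Phi X$, and the morphism is the canonical isomorphism between these two objects. Hence
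$$\Hom(j_*\Phi,j_*\Psi)=\Hom(M_0,N)=\Hom(M_0,N_0)=\Hom_{\Fct(\cA,\cB)}(H^0\Phi,H^0\Psi),$$
by adjunction, (B) and the Yoneda lemma, in that order. The composite identification sends $\phi$ to $H^0\phi$.
\end{proof}

The second lemma makes no use of DG structures.

\begin{lm}\label{efface}
Let $E:\Ho\cC\to\Ho\cD$ be a triangulated functor that maps $\cC^{\geq 0}$ into $D^{\geq m}(\cB)$ for some $m$. Suppose that $H^iE:\cA\to\cB$ is effaceable for all $i$. Then for every integer $n$ and every $X\in\cC^{\geq 0}$ there is a quasi-isomorphism $s:X\to Y$ with $Y\in\cC^{\geq 0}$ and $\tau_{\leq n}E(s)=0$.
\end{lm}

\begin{proof}
For $n<m$ take the identity. Assume the assertion for $n-1$ and all $X$. We construct $s$ as a composite of three quasi-isomorphisms $X\to X'\to X''\to Y$ in $\cC^{\geq 0}$.

Choose an admissible monomorphism $e:X^0\to I$ with $H^nE(e)=0$, and push out along it:
$$X'=(I\to I\sqcup_{X^0}X^1\to X^2\to X^3\to\cdots).$$
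The map $X\to X'$ is a degreewise admissible monomorphism with cokernel $I/X^0\iso I/X^0$, so it is a quasi-isomorphism. The composite $X\to X'\to I$ factors through $e$. In the exact sequence
$$H^nE(\sigma_{\geq 1}X')\to H^nE(X')\to H^nE(I),$$
the image of $H^nE(X)$ in the middle term therefore lies in the image of the first arrow.

The induction hypothesis for $(\sigma_{\geq 1}X')[1]$ gives a quasi-isomorphism $t:\sigma_{\geq 1}X'\to W$ with $W\in\cC^{\geq 1}$ and $H^nE(t)=0$. Put
$$X''=(I\xrightarrow{\,t^1d\,}W^1\to W^2\to\cdots).$$
The identity of $I$ and the map $t$ define a quasi-isomorphism $X'\to X''$ whose restriction to $\sigma_{\geq 1}X'$ factors through $t$. It follows that $H^nE(X)\to H^nE(X'')$ is zero.

Consequently $\tau_{\leq n}E(X)\to\tau_{\leq n}E(X'')$ has zero composite with the projection to $H^nE(X'')[-n]$, and so it factors through $\tau_{\leq n-1}E(X'')$. The induction hypothesis for $X''$ gives a quasi-isomorphism $X''\to Y$ annihilated by $\tau_{\leq n-1}E$. The composite $X\to Y$ is then annihilated by $\tau_{\leq n}E$.
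\end{proof}

Now let $\cF$ satisfy $(P)$. The long exact sequence of cohomology shows that $F=H^0\cF$ is left exact. Induction on the length of a complex shows that $\cF$ maps $\cC^{\geq 0}$ into $D^{\geq 0}(\cB)$. Lemma \ref{compare} gives a morphism $\eta$ with $H^0\eta=\mathrm{Id}_F$, which we complete to a distinguished triangle
$$\uF\stackrel{\eta}{\longrightarrow}q_*\cF\longrightarrow E\longrightarrow\uF[1]$$
in $\cT(\cC,\cD)$. Then $E$ maps $\cC^{\geq 0}$ into $D^{\geq -1}(\cB)$. On $\cA$ we have $H^iE=0$ for $i\leq 0$ and $H^iE\simeq H^i\cF$ for $i>0$. So Lemma \ref{efface} applies to $E$. Given $X\in\cC$, shift it into $\cC^{\geq 0}$ and take $n$ so large that $E(X)\in D^{\leq n}(\cB)$. We find that
\begin{equation}\label{second}
\text{every $X\in\cC$ has a quasi-isomorphism $s:X\to Y$ with $E(s)=0$.}
\end{equation}

By (\ref{second}), the colimit (\ref{deligne}) vanishes for $M=E$. Hence $q^*E=0$ and $q^*\eta$ is invertible. For $M=q_*\cF$ all transition maps in (\ref{deligne}) are invertible, so the counit $q^*q_*\cF\to\cF$ is invertible too. Thus the morphism adjoint to $\eta$ is an isomorphism
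$$\theta:q^*\uF\iso\cF.$$
In particular $RF$ exists. Since $H^0\eta=\mathrm{Id}_F$, the isomorphism $\theta$ induces the identity of $F$.

Let $\cG$ also satisfy $(P)$, and let $i\leq 0$. By $\theta$, adjunction and Lemma \ref{compare}, the maps
$$\Hom_{\cT}(\cF,\cG[i])\xrightarrow{\ \phi\,\mapsto\,q_*\phi\circ\eta\ }\Hom(\uF,q_*\cG[i])\xrightarrow{\ H^0\ }\Hom_{\Fct(\cA,\cB)}(F,H^i\cG)$$
are bijective. Their composite is $\phi\mapsto H^0\phi$. This proves part (2), and with it the uniqueness of $\theta$.

It remains to prove the converse in part (1). By a \emph{resolution} of $X\in\cC^{\geq 0}$ we mean a degreewise admissible monomorphism $X\to Y$ with $Y\in\cC^{\geq 0}$ and acyclic cokernel.

\begin{lm}\label{cofinal}
Resolutions are cofinal among the quasi-isomorphisms out of $X\in\cC^{\geq 0}$.
\end{lm}

\begin{proof}
Up to isomorphism in $\Ho\cC$, a quasi-isomorphism has the form $X\to\cone(g)$, where $g:N\to X$ and $N$ is acyclic, with cycles $K^p$. Since $X^{-1}=0$, the map $g^0$ factors through $N^0\twoheadrightarrow K^1$. The differential $N^0\to N^1\oplus X^0$ of the cone therefore has a cokernel, namely the pushout $N^1\sqcup_{K^1}X^0$. So $\cone(g)$ maps to
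$$Y=(N^1\sqcup_{K^1}X^0\to N^2\oplus X^1\to N^3\oplus X^2\to\cdots).$$
The composite $X\to Y$ is a resolution, with cokernel $K^2\to N^2\to N^3\to\cdots$.
\end{proof}

Suppose that $F$ is left exact and that $\cF=RF$ exists. Let $\eta:\uF\to q_*\cF$ be the unit. For $X\in\cC^{\geq 0}$, formula (\ref{deligne}) and Lemma \ref{cofinal} give
\begin{equation}\label{res}
\colim_{\text{resolutions }X\to Y}\Hom(Z,\uF Y)\iso\Hom(Z,\cF X).
\end{equation}
Take $Z=\cF X$ and lift the identity. We obtain a resolution $s:X\to Y$ such that the isomorphism $\cF(s)$ factors through $\eta_Y:\uF Y\to\cF Y$. Thus $\cF X$ is a retract of $\uF Y$, and so it lies in $D^{\geq 0}(\cB)$.

Now let $X\in\cA$. The composite of $s$ with the projection $Y\to Y^0$ is an admissible monomorphism $s^0:X\to Y^0$. By naturality of $\eta$, the map $\cF(s^0)$ factors through $F(Y^0)\in\cB$. Hence $H^i\cF(s^0)=0$ for all $i>0$, and $\cF$ satisfies $(P)$. Finally, left exactness gives $H^0(\uF Y)=F(X)$ for every resolution of $X$. So (\ref{res}), with $Z\in\cB$, shows that $F\iso H^0\cF$. This completes the proof of Theorem \ref{bounded}.

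\medskip

{\bf Proof of Theorem \ref{unbounded}.} Repeat the argument with $\cC=C^+_{dg}(\cA)$, $\cD=D^+_{dg}(\cB)$ and $q:\cC\to D^+_{dg}(\cA)$. The inclusion $\cF(\cC^{\geq 0})\subset D^{\geq 0}(\cB)$ is now the first half of $(P')$. It is a hypothesis in the direct assertion, and it was established in the proof of the converse. Apart from this, boundedness was used only to obtain (\ref{first}) and (\ref{second}), so it suffices to prove these two statements.

Countable direct sums in $\cB$ are exact, so they compute coproducts in the derived category termwise (\cite{st}, Tag 0A5L). A complex in $\cD$ with zero differential is therefore the coproduct in $D^+(\cB)$ of its terms, placed in their degrees. Every $Z\in\cD$ fits into a distinguished triangle
\begin{equation}\label{cycles}
Z'\to Z\to Z''\to Z'[1],\qquad Z'=\ker d,\quad Z''=Z/\ker d,
\end{equation}
in which $Z'$ and $Z''$ have zero differential.

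\smallskip

\emph{Proof of (\ref{first}).} We must show that
$$u:\Psi(X,Z)\to\RHom_{\cA}\bigl(\Hom_{\cC}(X,j(-)),\,\Psi(j(-),Z)\bigr)$$
is a quasi-isomorphism. Since $\Psi$ is a quasi-functor, both sides turn coproducts in the variable $Z$ into products. By (\ref{cycles}) we may assume that $Z\in\cB$.

If $X\in\cC^{\geq n}$, then neither side has cohomology below degree $n$. For the left side this holds because $\Psi X\in D^{\geq n}(\cB)$. For the right side it follows from (B), because the first argument of $\RHom$ has cohomology in degrees $\leq -n$ and the second in degrees $\geq 0$.

Now let $X$ be arbitrary. We already know that $u$ is a quasi-isomorphism on bounded complexes, so replacing $X$ by $\sigma_{\geq n}X$ does not change the cohomology of $\cone(u)$. That cohomology therefore vanishes below degree $n-1$ for every $n$, and hence is zero.

\smallskip

\emph{Proof of (\ref{second}).} After a shift we may assume that $X\in\cC^{\geq 0}$. For each $n\geq 0$, Lemma \ref{efface} gives a quasi-isomorphism $s_n:X\to Y_n$ in $\cC^{\geq 0}$ with $\tau_{\leq n}E(s_n)=0$. The complexes $N_n=\cone(s_n)[-1]$ are acyclic, lie in $\cC^{\geq 0}$, and map to $X$. Countable direct sums in $\cA$ are exact, so
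$$s:X\to Y=\cone\Bigl(\bigoplus_n N_n\to X\Bigr)$$
is a quasi-isomorphism. In $\Ho\cC$ it factors through every $s_n$, whence $\tau_{\leq n}E(s)=0$ for all $n$. Thus $E(s)\circ g=0$ for every morphism $g$ from a bounded complex to $E(X)$. Passing to coproducts, we get the same whenever the source of $g$ has zero differential.

Apply this construction once more to get a quasi-isomorphism $s':Y\to Y'$ with the same property, and take $Z=E(X)$ in (\ref{cycles}). The map $E(s)$ vanishes on $Z'$, so it factors through some $g:Z''\to E(Y)$. Since $E(s')\circ g=0$, we have $E(s's)=0$. This proves (\ref{second}) and Theorem \ref{unbounded}.

\end{document}
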